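\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\te}{\widetilde{\mathbb{E}}}
\newcommand{\tp}{\widetilde{\mathbb{P}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lm}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\lambda_{\mathrm{core}}}
\newcommand{\ls}{\lambda_{\mathrm{sat}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\sgn}{sign}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\title{Suboptimality of local algorithms for diluted $K$-spin models\\ above the 2-core threshold}
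\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the connectivities at which local algorithms (factors of i.i.d.) find near ground states of the diluted $K$-spin model with random signs, that is, of random Max-$K$-XORSAT. For every $K\ge3$, they do so if and only if the connectivity is at most the threshold for the appearance of the 2-core. Above this threshold they fail even with radius a small multiple of $\log N$. For max-cut on random $K$-uniform hypergraphs we prove the same dichotomy at all connectivities when $K$ is even and large, and up to the satisfiability threshold for every even $K\ge4$. The proof uses no mean field approximation. It shows that the output of a local algorithm always keeps enough entropy to satisfy additional clauses at negligible cost.
\end{abstract}

\section{Introduction}

Chen, Gamarnik, Panchenko and Rahman \cite{CGPR} proved that local algorithms do not find nearly maximal cuts in sparse random $K$-uniform hypergraphs, provided that $K\ge4$ is even and the connectivity exceeds an unspecified large constant. This paper locates the connectivity at which the failure begins. We first describe the models and the earlier work.

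\paragraph{The diluted $K$-spin model}
Let $\Sigma^N=\{-1,1\}^N$. For a vector $\sg$ indexed by $[N]$ and an \emph{edge} $e=(v_1,\dots,v_K)\in[N]^K$, write $\sg_e=\sg_{v_1}\cdots\sg_{v_K}$. A \emph{clause} is a pair $\xi=(e,J)$ with $J=\pm1$, and $\sg\in\Sigma^N$ satisfies it if $\sg_e=J$. An instance with connectivity $\lm>0$ is a list $G=(\xi_1,\dots,\xi_m)$ of $m=\lfloor\lm N\rfloor$ i.i.d.\ clauses $\xi_i=(e_i,J_i)$ with uniform edges. Its Hamiltonian is
\[
H_G(\sg)=\sum_{i\le m}J_i\,\sg_{e_i}.
\]
In the \emph{signed model} the signs $J_i$ are uniform and independent of the edges. This is random $K$-XORSAT. In the \emph{cut model}, which is the one in \cite{CGPR}, $K$ is even and every $J_i$ equals $-1$. We write $G_j$ for the first $j$ clauses.

The 2-core of a hypergraph is its largest subhypergraph with all degrees at least two. For $K\ge3$, a 2-core of linear size appears at
\begin{equation}\label{eq:lc}
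\lc=\min_{\mu>0}\frac{\mu}{K(1-e^{-\mu})^{K-1}},
\end{equation}
see \cite{Mol}. At the same point the solutions of random $K$-XORSAT split into clusters \cite{AM,IKKM}. Solutions continue to exist with high probability (w.h.p.) up to a strictly larger threshold $\ls$ \cite{DM,PS}.

\paragraph{Local algorithms}
A local algorithm gives the vertices i.i.d.\ labels and computes each spin from the labelled neighbourhood of its vertex, by one common rule. Gamarnik and Sudan \cite{GS} showed through an overlap gap that such algorithms can be suboptimal, and Rahman and Vir\'ag \cite{RV} sharpened their result for independent sets.

The theorem of \cite{CGPR} was extended to the signed model and to logarithmic radius by Chou, Love, Sandhu and Shi \cite{CLSS}. Jones, Marwaha, Sandhu and Shi \cite{JMSS} bounded the energy of local algorithms, to leading order as $\lm\to\infty$, by the algorithmic threshold of Huang and Sellke \cite{HS}. Chen, Huang and Marwaha \cite{CHM} matched that bound, assuming that a certain variational problem has a minimizer. These hardness results all concern even $K$ and large $\lm$, because they are transferred from the mean field model. For large $K$, barriers to stable optimization and sampling appear in \cite{AGL,ZSSJ}.

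Less is known when both $K$ and $\lm$ are moderate. The closest result is due to Yung \cite{Yung}. For $\lc<\lm<\ls$, it shows that sequential local algorithms that make sufficiently many unbiased guesses do not find exact solutions. This covers unit clause rules for $K\ge9$ and belief propagation rules for $K\ge13$.

\paragraph{Main result}
The precise form of the following statement is given in Theorems~\ref{thm:main} and~\ref{thm:cut}.

\begin{theorem}[Informal]
In the signed model with any $K\ge3$, local algorithms are asymptotically optimal if and only if $\lm\le\lc$. The same holds in the cut model for all sufficiently large even $K$. For every even $K\ge4$, it holds in the cut model in the range $\lm\le\ls$.
\end{theorem}

This settles the signed model for $K\ge3$. In the cut model, finitely many values of $K$ remain for which we do not treat the bounded interval between $\ls$ and the range of \cite{CGPR}. Our main argument is by contradiction and does not estimate the size of the gap.

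\paragraph{A summary of the proof}
Above $\lc$, a local algorithm must violate a positive fraction of the clauses (Theorem~\ref{thm:core}). In the signed model we show that such an algorithm can always be beaten. Remove $h$ clauses, where $h/N$ is small. Given the remaining instance, the output on $Kh$ prescribed vertices is nearly uniform (Theorem~\ref{thm:entropy}). So if we add $h$ fresh clauses, some possible output satisfies almost all of them. A positive fraction of the removed clauses was violated, and the exchange gains energy of order $h$.

Most of the work goes into Theorem~\ref{thm:entropy}. If it fails, then a few revealed spins allow us to predict the signs of hidden clauses. Since the algorithm is stable, we can reveal part of its input so that this prediction is weak but not zero. We then consider a reversible Markov chain that alternately resamples the unrevealed input and a block of clauses. A disorder chaos estimate, valid for $K\ge3$, forces any observer who is correlated with the prediction to lose a definite amount of information at each step. Correlations would then vanish after boundedly many steps, which reversibility forbids.

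\subsection{Frozen variables and entropy}

Throughout, $r_N=\lfloor a_0\log N\rfloor$, where $a_0=a_0(K,\lm)>0$ is fixed in Lemma~\ref{lem:tame}. The class $\cF_r$ of local rules of radius $r$, and the output $\sg(f,G,X)$ of a rule $f$ with labels $X$, are defined in Section~\ref{sec:def}.

\begin{theorem}\label{thm:core}
Let $K\ge3$ and $\lm>\lc$. In both models there is $\delta>0$ such that, for all large $N$ and all $f\in\cF_{r_N}$,
\[
\e H_G(\sg(f,G,X))\le(1-\delta)m.
\]
\end{theorem}

For $g\in\Sigma^N$, let $G^g$ be obtained from $G$ by replacing each clause $(e,J)$ with $(e,Jg_e)$. In the signed model, take $g$ uniform and independent of $(G,X)$, and define the \emph{gauged output} as the coordinatewise product
\begin{equation}\label{eq:gauged}
\sg=g\cdot\sg(f,G^g,X).
\end{equation}
Since $H_G(\sg)=H_{G^g}(\sg(f,G^g,X))$, its energy has the same law as that of the ordinary output. We denote mutual information by $I$.

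\begin{theorem}\label{thm:entropy}
Consider the signed model with $K\ge3$ and $\lm>0$. Let $\sg$ be the gauged output of any $f=f_N\in\cF_{r_N}$, and let $h=h_N$ be integers with $N^{4/5}\le h=o(N)$. Then $Y=(\sg_1,\dots,\sg_{Kh})$ satisfies
\[
I(Y;G_{m-h})=o(h).
\]
\end{theorem}

\paragraph{Outline of the paper}
Section~\ref{sec:def} gives the definitions and the formal statements. Section~\ref{sec:main} proves Theorem~\ref{thm:core} and deduces the main results from Theorem~\ref{thm:entropy}. The chaos estimate is in Section~\ref{sec:chaos}, and Theorem~\ref{thm:entropy} is proved in Section~\ref{sec:entropy}.

\section{Definitions and main result}\label{sec:def}

\paragraph{Factors and local algorithms}
We use the definitions of \cite{CGPR}, with signs added. Two vertices are adjacent if some edge contains both. The ball $B_r(G,v)$ is the signed hypergraph induced on the vertices within distance $r$ of $v$, rooted at $v$. A \emph{factor of radius $r$} is a measurable $\{-1,1\}$-valued function of a rooted signed hypergraph of radius at most $r$ with vertex labels in $[0,1]$, which depends only on the isomorphism class. These factors form the class $\cF_r$. Given i.i.d.\ uniform labels $X=(X_v)_{v\le N}$, the spin $\sg(f,G,X)_v$ is the value of $f$ on the labelled ball $B_r(G,v)$. In particular, the output does not depend on the order of the clauses.

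\paragraph{Main result}
The optimality gap at radius $r$ is
\[
\Gamma_N(r)=\frac1N\Bigl(\e\max_{\sg\in\Sigma^N}H_G(\sg)-\sup_{f\in\cF_r}\e H_G\bigl(\sg(f,G,X)\bigr)\Bigr).
\]
It is nonnegative and nonincreasing in $r$.

\begin{theorem}\label{thm:main}
Consider the signed model with $K\ge3$.
\begin{enumerate}
\item[(a)] If $\lm\le\lc$, then $\lim_{r\to\infty}\limsup_{N\to\infty}\Gamma_N(r)=0$.
\item[(b)] If $\lm>\lc$, then $\liminf_{N\to\infty}\Gamma_N(r_N)>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:cut}
In the cut model with even $K\ge4$, statement (a) holds, and the conclusion of (b) holds for $\lc<\lm\le\ls$. There is an absolute constant $K_0$ such that, for even $K\ge K_0$, the conclusion of (b) holds for all $\lm>\lc$.
\end{theorem}

In \cite{CGPR} the number of clauses is $\mathrm{Poisson}(\lm N)$. By Lemma~\ref{lem:tame}, this changes $\Gamma_N(r)$ by $o(1)$ for $r\le r_N$, so both theorems also hold with that convention.

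\section{Proof of the main result}\label{sec:main}

\subsection{Stability}

The input of the algorithm has $m+N$ independent \emph{coordinates}: the clauses, and the data $X_v$ or $(g_v,X_v)$ at the vertices. Two inputs are \emph{close} if they differ in at most $N^{2/3}$ coordinates. An input is \emph{tame} if all degrees are at most $\log N$ and every ball of radius $r_N$ has at most $N^{1/20}$ vertices.

\begin{lemma}\label{lem:tame}
For a suitable $a_0>0$, the input is tame with probability $1-O(N^{-3})$. Let $f\in\cF_{r_N}$. Changing $j$ coordinates of a tame input, or inserting or deleting $j$ clauses, changes the ordinary or gauged output at no more than $2KjN^{1/20}$ vertices. For close inputs this is at most $N^{3/4}$ when $N$ is large.
\end{lemma}

\begin{proof}
The degree condition follows from binomial tail bounds. Until it finds $N^{1/20}$ vertices, the exploration of a ball is dominated by a branching process with offspring law $(K-1)\mathrm{Bin}(m,2K/N)$. The total size of its first $r\ge1$ generations has $100$th moment at most $C^r$, where $C=C(K,\lm)>1$. Markov's inequality and a union bound give the first claim with $a_0=1/\log C$. The modifications touch at most $2Kj$ vertices, and a spin can change only if its original ball contains one of them.
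\end{proof}

We also use the \emph{blowing-up property} of product measures on $O(N)$ coordinates \cite{Mar}: if a set has probability at least a fixed $\eps>0$, then the points close to it have probability $1-o(1)$, uniformly over the set and the measure.

\subsection{Below the core threshold}\label{sec:below}

We prove (a) in both models by the usual leaf removal. Fix $\eps>0$ and keep a clause if the fractional part of the sum of its vertex labels exceeds $\eps$. On a hypertree these decisions are independent. In each of $t$ rounds, remove every remaining clause that contains a vertex of current degree one, and call the first such vertex its pivot. Give spin $1$ to all other vertices. Then go through the rounds in reverse order, choosing each pivot's spin so that its clause is satisfied. This is consistent, since a pivot lies in no other clause present at the start of its round. The resulting rule is a factor whose radius is bounded in terms of $t$.

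By local convergence to the Poisson Galton--Watson hypertree, the fraction of kept clauses that are not removed tends to $x_t^K$, where $x_0=1$ and
\[
x_{t+1}=1-\exp\bigl(-K\lm(1-\eps)x_t^{K-1}\bigr).
\]
As $\lm(1-\eps)<\lc$, this recursion has no positive fixed point, so $x_t\to0$. Letting $t\to\infty$ and then $\eps\to0$ proves (a).

\subsection{Above the core threshold}

Let $\mathsf h$ be the binary entropy function. We need a robust form of the separation of clusters in \cite{AM,IKKM}. In forming the 2-core, we ignore the clauses with a repeated vertex, whose expected number is $O(1)$. The \emph{weight} of a set of core vertices is the sum of their degrees in the core.

\begin{lemma}\label{lem:core}
Let $\lm>\lc$. There is $\alpha>0$ such that, for every $\eps\in(0,\alpha)$, there is $\delta>0$ for which the following holds w.h.p. The core has at least $\alpha N$ vertices, and every set of core vertices with weight in $[\eps N,\alpha N]$ is met exactly once by more than $\delta N$ core edges.
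\end{lemma}

\begin{proof}
Let $\mu$ be the largest solution of $\mu=K\lm(1-e^{-\mu})^{K-1}$. We use the following standard facts \cite{Mol,AM}. The total degree $D$ of the core and its number $n_2$ of vertices of degree two satisfy $D/N\to\mu(1-e^{-\mu})$ and $n_2/N\to\mu^2e^{-\mu}/2$ in probability. Given its degrees, the core is the configuration model conditioned on an event whose probability is w.h.p.\ bounded away from zero. Since $\mu$ lies to the right of the minimizer in \eqref{eq:lc},
\[
\varrho:=\frac{2(K-1)n_2}{D}\longrightarrow\frac{(K-1)\mu}{e^\mu-1}<1.
\]

Let $x,z\in(0,1]$. There are at most $x^{-\ell}\exp(n_2x^2+Nx^3)$ sets of weight $\ell$. In the configuration model, such a set occupies a uniformly random $\ell$-subset of the $D$ positions in the edges. The probability that at most $\delta N$ edges meet it exactly once is therefore at most
\[
\binom D\ell^{-1}z^{-\ell-2\delta N}\bigl((1+z)^K-Kz+Kz^3\bigr)^{D/K}.
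\]
Take $x^2=\ell/(2n_2)$ and $z^2=\ell/((K-1)D)$, and use
\[
\log\binom D\ell\ge\ell\log(D/\ell)+\ell-\ell^2/D-\log(D+1).
\]
For $\eps N\le\ell\le\alpha N$, the logarithm of the product of the two bounds is at most
\[
\tfrac12\ell\log\varrho+O(\ell\sqrt\alpha)+O\bigl(\delta N\log(1/\eps)\bigr)+o(N).
\]
Choose $\alpha$ small and then $\delta$ small. The sum over $\ell$ is then exponentially small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Suppose that, along a subsequence, some $f_N\in\cF_{r_N}$ violates $o(N)$ clauses on average. For a suitable constant $C$ and some $\delta_N\to0$, the input is then w.h.p.\ \emph{good}: it is tame, its squared degrees sum to at most $CN$, and the output violates at most $\delta_NN$ clauses.

Fix $\lm'\in(\lc,\lm)$ and apply Lemma~\ref{lem:core} to $G'=G_{\lfloor\lm'N\rfloor}$, with a small $\eps<\alpha/2$. Condition on $(G',X)$. We may assume that the conclusion of the lemma holds and that the input is good with conditional probability $1-o(1)$.

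For two good inputs, let $d$ be the weight of the set of core vertices of $G'$ at which their outputs differ. A core edge that meets this set exactly once is violated by one of the outputs. Hence $d\notin[\eps N,\alpha N]$, and $d<\eps N$ is an equivalence relation on good inputs. Close good inputs are equivalent by Lemma~\ref{lem:tame}. By the blowing-up property, two disjoint unions of classes cannot both have probability bounded away from zero. So a single class has probability $1-o(1)$. Let $\sg^*$ be an output from this class, chosen as a function of $(G',X)$.

A clause of $G$ outside $G'$ has all its vertices in the core of $G'$ with probability at least $\alpha^K$. Given this, $\sg^*$ violates it with probability at least $1/2$. In the signed model this is clear. In the cut model the probability is $(1+x^K)/2$, where $x$ is the average of $\sg^*$ over the core. Thus $\sg^*$ violates at least $(\lm-\lm')\alpha^KN/3$ such clauses w.h.p. The actual output differs from $\sg^*$ on at most $\eps N$ core vertices w.h.p., and by Cauchy--Schwarz these lie in at most $\sqrt{C\eps}\,N$ clauses. For small $\eps$ this contradicts goodness.
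\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}

Suppose that (b) fails. Along a subsequence there are factors in $\cF_{r_N}$ whose gauged outputs satisfy $\e\max H_G-\e H_G(\sg)=o(N)$. Choose $N^{4/5}\le h=o(N)$ such that
\begin{equation}\label{eq:smallgap}
\e\max H_G-\e H_G(\sg)=o(h).
\end{equation}
Split $[Kh]$ into disjoint edges $e'_1,\dots,e'_h$. The vector $Y$ is uniform, since $g$ is independent of $(G^g,X)$. By Theorem~\ref{thm:entropy}, the conditional law of $(\sg_{e'_j})_{j\le h}$ given $G_{m-h}$ has expected relative entropy $o(h)$ with respect to the uniform law.

Marton's coupling inequality \cite{Mar} states that a law on $\{-1,1\}^h$ with relative entropy $\Delta$ can be coupled to the uniform law with expected Hamming distance at most $\sqrt{h\Delta/2}$. So there are i.i.d.\ uniform signs $J'_1,\dots,J'_h$, independent of $G_{m-h}$, such that the expected number of $j$ with $J'_j\ne\sg_{e'_j}$ is $o(h)$. Let $G^+$ consist of $G_{m-h}$ and the clauses $(e'_j,J'_j)$. By exchangeability of the clauses and Theorem~\ref{thm:core},
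\[
\e H_{G^+}(\sg)=\Bigl(1-\frac hm\Bigr)\e H_G(\sg)+h-o(h)\ \ge\ \e H_G(\sg)+\delta h-o(h).
\]

Now permute the vertices of $G^+$ uniformly at random. The result has the law of $G$, except that the $Kh$ vertices in the last $h$ clauses are sampled without replacement. It can therefore be coupled to a copy of $G$ so that $O(h^2/N)=o(h)$ clauses differ on average. Hence $\e\max H_G\ge\e H_G(\sg)+\delta h-o(h)$, which contradicts \eqref{eq:smallgap}. \qed

\subsection{Proof of Theorem~\ref{thm:cut}}

Statement (a) was proved in Section~\ref{sec:below}. For $\lm<\ls$, the signed clauses without repeated vertices are simultaneously satisfiable w.h.p. If their incidence vectors are linearly dependent over $\mathbb F_2$, then random signs are satisfiable with probability at most $1/2$. So the vectors are independent w.h.p., and every choice of signs is satisfiable. Thus $\e\max H_G=m-o(N)$ in the cut model. This extends to $\lm=\ls$, since each clause changes the maximum by at most one. Theorem~\ref{thm:core} now gives (b) for $\lc<\lm\le\ls$.

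For large even $K$ we prove that
\begin{align}
\e\max H_G&\ge\min(\lm,\sqrt\lm/2)\,N-o(N)&&\text{for all }\lm>0,\label{eq:cutlow}\\
\e H_G(\sg(f_N,G,X))&\le\sqrt\lm\,N/3+o(N)&&\text{for }\lm\ge1/4,\ f_N\in\cF_{r_N}.\label{eq:cutup}
\end{align}
These give (b) for $\lm\ge1/4$, while \eqref{eq:cutlow} and Theorem~\ref{thm:core} give it for $\lc<\lm\le1/4$.

For \eqref{eq:cutlow}, let $\theta=\min(1,1/(2\sqrt\lm))$. Choose $\sg$ uniformly subject to $|\sum_v\sg_v|\le1$, and sample $m$ independent edges with density proportional to $1-\theta\sg_e$. Under this planted law, $H_G(\sg)\ge\theta m-o(N)$ w.h.p. Let $R=\sg\cdot\sg'/N$ be the overlap of two independent choices of $\sg$. The likelihood ratio of the planted instance has second moment at most
\[
(1+o(1))\,\e(1+\theta^2R^K)^m\le(1+o(1))\,\e e^{NR^2/4}=O(\sqrt N).
\]
By Cauchy--Schwarz, $\max H_G\ge\theta m-o(N)$ with probability $\Omega(N^{-1/2})$ under the original law. Azuma's inequality yields \eqref{eq:cutlow}.

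For \eqref{eq:cutup} we use a multi-overlap argument in the manner of \cite{RV,GS2}. Put
\[
n=\lceil\sqrt K\rceil,\qquad q=1-K^{-2/3},\qquad \beta=\mathsf h\bigl((1-q)/2\bigr),\qquad \omega=q^K+1/n.
\]
Then $n\beta\to0$ and $\omega\to0$ as $K\to\infty$. Pass to a subsequence along which the output $\sg$ satisfies $\e H_G(\sg)/N\to v>0$ and $\e\sg_1\to x$. By Lemma~\ref{lem:tame} and the Efron--Stein inequality, the normalized energies, magnetizations and overlaps below have variance $o(1)$. Note also that $-\sg_e$ has nonpositive mean for fixed $\sg$ and uniform $e$, as $K$ is even.

If $|x|>q$, the output lies w.h.p.\ in a fixed set of size at most $2e^{\beta N}$. Hoeffding's inequality and a union bound give $v^2\le2\lm\beta$, which suffices.

If $|x|\le q$, run the algorithm on $n$ inputs that share their first $j$ coordinates and are otherwise independent. As $j$ goes from $0$ to $m+N$, the expected pairwise overlap goes from $x^2+o(1)$ to $1$ in steps of size $o(1)$. So for some $j$, all pairwise overlaps are $q+o(1)$ w.h.p. For large $K$, there are at most $2^Ne^{n\beta N+o(N)}\le e^N$ tuples $(\sg^1,\dots,\sg^n)$ with such overlaps. For each fixed tuple, the average $S$ of the $n$ energies is a sum of independent terms, one for each shared or private clause. These terms lie in $[-1,1]$, have nonpositive means, and have total second moment at most $(\omega+o(1))m$. Hence $\log\e e^{tS}\le t^2e^t(\omega+o(1))m$ for $t>0$, and a union bound gives $tv\le1+\lm\omega t^2e^t$. With $t=4/\sqrt\lm\le8$, we get $v\le\sqrt\lm(1+16e^8\omega)/4\le\sqrt\lm/3$ for large $K$. \qed

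\section{Disorder chaos in the signed model}\label{sec:chaos}

From now on we work in the signed model, with input $Z=(G,g,X)$. A \emph{tensor} is a real function on $[N]^K$. We write
\[
\la u,u'\ra=N^{-K}\sum_eu(e)u'(e),\qquad \|u\|_1=N^{-K}\sum_e|u(e)|,
\]
and $\|\Psi\|_{L^2}^2=\e\la\Psi,\Psi\ra$ for a random tensor $\Psi=\Psi(Z)$.

For $x\in\Sigma^N$, the \emph{gauge transformation} $Z\mapsto Z^x=(G^x,gx,X)$ preserves the law of $Z$ and multiplies the output \eqref{eq:gauged} by $x$. We call $\Psi$ \emph{covariant} if $\Psi(Z^x)(e)=x_e\Psi(Z)(e)$ for all $x$ and $e$. We call it \emph{symmetric in} $R\subseteq[m]$ if it is unchanged when the clauses indexed by $R$ are permuted.

The next lemma says that such a tensor cannot be guessed once a few signs are hidden. It is essential that the rate $c$ does not depend on the correlation threshold $a$. The use of gauge symmetry to restrict Fourier coefficients is due to Chatterjee \cite{Cha}, and was developed for diluted models by Chen, Kim and Sen \cite{CKS}. The counting step is the standard one behind the linear distance of low-density parity-check codes \cite{Gal}.

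\begin{lemma}\label{lem:chaos}
For $K\ge3$ there is $c=c(K,\lm)>0$ with the following property. Fix $a\in(0,1)$, and let $T\subseteq R\subseteq[m]$ satisfy $|R|=m-o(N)$, $|T|\to\infty$ and $|T|=o(N)$. Let $\Psi$ be covariant, symmetric in $R$ and bounded by one. Let $\cR$ be a $\sigma$-algebra contained in the one generated by all the edges and the signs $(J_i)_{i\notin T}$. Then for large $N$, uniformly in $\Psi$ and $\cR$,
\[
\e\sup_{|w|\le1}\p\bigl(|\la w,\Psi\ra|\ge a\mid\cR\bigr)\le e^{-c|T|},
\]
where the supremum is over deterministic tensors.
\end{lemma}

\begin{proof}
Let $p=o(N)$ be a positive even integer and let $e^1,\dots,e^p$ be additional independent uniform edges. Let $F$ be the average of $\prod_j\Psi(e^j)$ over $(g,X)$. By Markov's inequality for the $p$th moment and Cauchy--Schwarz, the left-hand side is at most
\begin{equation}\label{eq:moment}
a^{-p}\Bigl(\e\,\bigl(\e[F\mid\cR,e^1,\dots,e^p]\bigr)^2\Bigr)^{1/2}
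\le a^{-p}\Bigl(\e\sum_{S\cap T=\emptyset}\widehat F(S)^2\Bigr)^{1/2}.
\end{equation}
Here $F=\sum_{S\subseteq[m]}\widehat F(S)\prod_{i\in S}J_i$ is the Fourier expansion with all edges fixed, so $\sum_S\widehat F(S)^2\le1$. By covariance, $\widehat F(S)=0$ unless $S$ is \emph{even}, meaning that the edges $(e_i)_{i\in S}$ and $e^1,\dots,e^p$ together cover every vertex an even number of times.

Let $u=|S|+p$. Counting pairings of the $Ku$ positions shows that $S$ is even with probability at most $(Ku/N)^{Ku/2}$. Since $K\ge3$, there is a small $c_0=c_0(K,\lm)>0$ such that the probability of having an even set with $u\le c_0N$ is at most
\[
\sum_{p\le u\le c_0N}\Bigl(\frac{3\lm N}{u}\Bigr)^u\Bigl(\frac{Ku}N\Bigr)^{Ku/2}
\le\sum_{p\le u\le c_0N}\Bigl(\frac uN\Bigr)^{u/4}\le2\Bigl(\frac pN\Bigr)^{p/4}.
\]
Outside this event, every even set satisfies $|S\cap R|\ge c_0N/2$.

By symmetry, the last expectation in \eqref{eq:moment} is unchanged if $T$ is replaced by a uniformly random subset of $R$ of the same size. Such a subset misses a given $S$ with $|S\cap R|\ge c_0N/2$ with probability at most $e^{-c_1|T|}$, where $c_1=c_0/(2\lm)$. So \eqref{eq:moment} is at most
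\[
a^{-p}\bigl(e^{-c_1|T|}+2(p/N)^{p/4}\bigr)^{1/2}.
\]
Take the largest even $p$ with $a^{-p}\le e^{c_1|T|/4}$. Then $p$ has the order of $|T|$ and $p/N\to0$, so $(p/N)^{p/4}\le e^{-c_1|T|}$ for large $N$. The lemma follows with $c=c_1/5$.
\end{proof}

\section{Entropy of the output}\label{sec:entropy}

This section proves Theorem~\ref{thm:entropy}. Put $s=Kh$, and suppose for a contradiction that, for some $\theta>0$ and along a subsequence,
\begin{equation}\label{eq:contra}
I(Y;G_{m-h})\ge\theta s.
\end{equation}
All limits are taken along this subsequence.

We write $\mathsf H$ for entropy and $\mathsf D$ for relative entropy, and use three standard inequalities. The first is Pinsker's: $|\int u\,d\mu-\int u\,d\nu|\le\sqrt{2\mathsf D(\mu\|\nu)}$ for $|u|\le1$. The second is that, for every event $E$,
\begin{equation}\label{eq:event}
\mu(E)\log(1/\nu(E))\le\mathsf D(\mu\|\nu)+\log2.
\end{equation}
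The third is that, for arbitrary random signs $J_T=(J_b)_{b\in T}$ and any random variable $V$,
\begin{equation}\label{eq:signs}
|T|\log2-\mathsf H(J_T\mid V)\le\sum_{b\in T}\e\bigl|\e[J_b\mid V,J_{T\setminus b}]\bigr|.
\end{equation}
It follows from the chain rule and $\log2-\mathsf h((1+x)/2)\le|x|$.

\subsection{Predicting a hidden clause}

For $j<m$, let $\rho^j(e,J)$ be the conditional density of $\xi_m$ given $(Y,G_j)$, with respect to the uniform law on clauses. Define
\[
\phi^j(e)=\tfrac12\bigl(\rho^j(e,1)-\rho^j(e,-1)\bigr).
\]
Then $\|\phi^j\|_1\le1$, and $\e[J_mu(e_m)\mid Y,G_j]=\la u,\phi^j\ra$ for every tensor $u$.

\begin{lemma}\label{lem:signal}
There is $\theta_1>0$ such that $\e\|\phi^j\|_1\ge\theta_1$ for $m-h\le j<m$ and large $N$.
\end{lemma}

\begin{proof}
Take $T\subseteq[m-h]$ of size $\lceil s/c\rceil$, and let $\cR$ be generated by $G_{m-h}$ with the signs $J_T$ erased. For $0\le i<s$, put $\mu_v=\e[\sg_v\mid\sg_1,\dots,\sg_i,\cR]$. Given $\cR$, the vector $\mu$ takes at most $2^s$ values, and $2^se^{-c|T|}\to0$. Lemma~\ref{lem:chaos}, with $\Psi(e)=\sg_e$ and $w(e)=\mu_e$, therefore shows that $\mu\cdot\sg/N\to0$ in probability, uniformly in $i$. By vertex symmetry, its expectation is at least $(1-s/N)\e\mu_{i+1}^2$. So $\e|\mu_{i+1}|\to0$ uniformly, and the chain rule gives $I(Y;\cR)=o(s)$. By \eqref{eq:contra}, \eqref{eq:signs} and exchangeability,
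\[
\theta s-o(s)\le I(Y;J_T\mid\cR)\le|T|\,\e\|\phi^{m-h-1}\|_1.
\]
Finally, $\e\|\phi^j\|_1$ is nondecreasing in $j$ by Jensen's inequality.
\end{proof}

Set
\[
q=\min(c,\theta_1,1)/16,
\]
and fix $\delta\in(0,1)$ so small that
\begin{equation}\label{eq:delta}
105\delta/q^3+\sqrt{2\delta}/q+\sqrt{2\delta}\le q\theta_1/4.
\end{equation}

We next find a range in which further clauses barely change the prediction, by a pigeonhole argument as in \cite{Mon}. The numbers $\kappa(j)=I(\xi_m;Y,G_j)$ are nondecreasing, and $\sum_{j<m}\kappa(j)=I(Y;G)\le s\log2$. So $\kappa(j)\le2K$ for $j\le m-h/2$. With $M=\lfloor\delta h/(20K)\rfloor$, there is therefore an index $k$ such that
\begin{equation}\label{eq:flat}
[k-2M,k+M]\subseteq[m-h,m-h/2],\qquad \kappa(k+M)-\kappa(k-2M)\le\delta.
\end{equation}
Note that $M$, $h$ and $s$ have the same order.

For $D\subseteq[k]$, define
\[
\cA_D=\sigma\bigl(Y,(\xi_i)_{i\in[k]\setminus D}\bigr),\qquad P_D=\e[\,\cdot\mid\cA_D],
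\]
and put $\phi=\phi^k$, $\rho_D=P_D\rho^k$ and $\phi_D=P_D\phi$. By exchangeability, $\rho_D$ is the conditional density of $\xi_b$ given $\cA_D$ for every $b\in D$ and every $b>k$. Pinsker's inequality and \eqref{eq:flat} give
\begin{equation}\label{eq:phiD}
\e\|\phi-\phi_D\|_1\le\sqrt{2\delta}\qquad\text{for }|D|\le2M.
\end{equation}

\subsection{An intermediate $\sigma$-algebra}

Call an event \emph{invariant} if it is preserved by gauge transformations and by permutations of the first $k$ clauses. We first show that $\phi$ inherits the stability of the algorithm. The test used in the proof is Scheff\'e's; see \cite{DL}.

\begin{lemma}\label{lem:cont}
For large $N$, there is an invariant event $\cG$ with $\p(\cG^c)\le21\delta/q^2$ such that $\|\phi(Z)-\phi(Z')\|_1\le q$ whenever $Z,Z'\in\cG$ are close and have the same $G_k$.
\end{lemma}

\begin{proof}
Given $G_k$, write $\phi[y]$ for the value of $\phi$ when $Y=y$, considering only values of positive conditional probability. Let $\cG$ be the event that the input is tame and that, for every $y$ within Hamming distance $N^{3/4}$ of $Y$, the tensor $u=\sgn(\phi[Y]-\phi[y])$ satisfies
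\begin{equation}\label{eq:scheffe}
\Bigl|\frac1M\sum_{b=k+1}^{k+M}J_bu(e_b)-\la u,\phi[Y]\ra\Bigr|\le\frac q3.
\end{equation}
Here $\sgn0=0$. This event is invariant.

There are $e^{o(M)}$ choices of $y$. If $\xi_{k+1},\dots,\xi_{k+M}$ were conditionally i.i.d.\ with density $\rho^k$ given $(Y,G_k)$, Hoeffding's inequality would bound the probability that \eqref{eq:scheffe} fails for some $y$ by $e^{-q^2M/20}$. The true law has relative entropy $\sum_{i<M}(\kappa(k+i)-\kappa(k))\le\delta M$ with respect to that law. So \eqref{eq:event} bounds $\p(\cG^c)$ as claimed.

For $Z,Z'$ as in the statement, Lemma~\ref{lem:tame} puts $Y$ and $Y'$ within distance $N^{3/4}$. Apply \eqref{eq:scheffe} to $Z$ with $y=Y'$, and to $Z'$ with $y=Y$. The two test tensors are negatives of each other, and the two samples differ in at most $N^{2/3}$ clauses. Hence $\|\phi[Y]-\phi[Y']\|_1\le2q/3+2N^{2/3}/M\le q$.
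\end{proof}

\begin{lemma}\label{lem:split}
There are a $\sigma$-algebra $\cS\supseteq\sigma(G_k)$, an invariant event $\cG'$ of probability at least $1-105\delta/q^3$, and numbers $\eps_N\to0$ with the following properties.
\begin{enumerate}
\item[(i)] The operator $\Pi=\e[\,\cdot\mid\cS]$ commutes with gauge transformations and with permutations of the first $k$ clauses.
\item[(ii)] The tensor $\psi=\sgn(\Pi\phi)$ satisfies $\e\la\psi,\phi\ra\ge q\theta_1/2$.
\item[(iii)] For every $\cS$-measurable tensor $u$ bounded by one,
\[
\p\bigl(\cG'\cap\{\la u,\phi\ra>5q\}\mid\cS\bigr)\le\eps_N.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
List the coordinates of $Z$ outside $G_k$ in a fixed order. Let $\cS_j$ be generated by $G_k$ and the first $j$ of them, and put
\[
\bar\phi_j=\e[\phi\mid\cS_j],\qquad \beta_j=\p(\cG^c\mid\cS_j).
\]
Since $\xi_m$ is independent of $G_k$, we have $\bar\phi_0=0$. Let $\tau$ be the first $j$ with $\|\bar\phi_j\|_1\ge q$, or the last index if there is none. Take
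\[
\cS=\cS_\tau,\qquad \cG'=\cG\cap\Bigl\{\max_{j\le\tau}\beta_j\le q/4\Bigr\}.
\]
Doob's maximal inequality gives the bound on $\p(\cG')$. The symmetries preserve each $\cS_j$ as well as $\tau$, which gives (i) and the invariance of $\cG'$. Property (ii) holds because
\[
\e\la\psi,\phi\ra=\e\|\bar\phi_\tau\|_1\ge q\,\p(\|\phi\|_1\ge q)\ge q(\theta_1-q).
\]

Comparing $Z$ with a copy in which the $j$th listed coordinate is resampled, Lemma~\ref{lem:cont} gives
\[
\|\bar\phi_j-\bar\phi_{j-1}\|_1\le q+2\beta_j+2\beta_{j-1}.
\]
To prove (iii), condition on $\cS$ and assume that $\max_{j\le\tau}\beta_j\le q/4$. Then $\|\bar\phi_\tau\|_1\le3q$. So $\la u,\phi\ra$ lies in $[-1,1]$ and has conditional mean at most $3q$, and it is therefore at most $4q$ with conditional probability at least $q/2$. Hence $\cG\cap\{\la u,\phi\ra\le4q\}$ has conditional probability at least $q/4$. The unrevealed coordinates are independent, so the input is close to this set with conditional probability $1-o(1)$. By Lemma~\ref{lem:cont}, every such input in $\cG$ has $\la u,\phi\ra\le5q$.
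\end{proof}

\subsection{Resampling blocks of clauses}

Fix an integer $L\ge8$, independent of $N$, such that $cLM\ge8s$ for large $N$. Put $W=[LM]\subseteq[k]$ and $\cO=\sigma(\xi_i:i\in[k]\setminus W)$.

A \emph{block} is an ordered tuple $B=(b_1,\dots,b_M)$ of distinct elements of $W$. We write $B(i)=(b_1,\dots,b_i)$, identify tuples with sets when convenient, and let $\e_B$ denote the average over all blocks. Let $\chi_B$ be the indicator of
\[
\cG'\cap\Bigl\{\frac1M\sum_{i\le M}\|\phi-\phi_{B(i)}\|_1\le q\Bigr\}.
\]
By \eqref{eq:phiD} and Markov's inequality, $\p(\chi_B=0)\le105\delta/q^3+\sqrt{2\delta}/q$. Together with \eqref{eq:delta}, \eqref{eq:phiD} and Lemma~\ref{lem:split}(ii), this gives
\begin{equation}\label{eq:survive}
\e\,\chi_B\la\psi,\phi_D\ra\ge q\theta_1/4\qquad\text{for }|D|\le2M.
\end{equation}

Regard $\chi_B$ as a multiplication operator on random tensors, and define
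\[
Q_B=\Pi\chi_BP_B\chi_B\Pi,\qquad Q=\e_BQ_B.
\]
The operator $Q$ is self-adjoint on $L^2$, satisfies $0\le Q\le1$, and preserves boundedness by one.

We measure how well a tensor can be correlated with a member of a short list that is chosen knowing only $\cO$. A \emph{test of level} $\ell\in\mathbb R$ is a family $(\mu_w)$ of random variables, indexed by the $\{-1,1\}$-valued tensors $w$, such that
\[
0\le\mu_w\le\nu_w,\qquad \sum_w\mu_w\le1,\qquad \sum_w\nu_w\le e^{\ell M}
\]
for some $\cO$-measurable random variables $\nu_w$. Define the seminorm
\[
\|\Psi\|_{(\ell)}=\sup\,\e\sum_w\mu_w|\la w,\Psi\ra|,
\]
where the supremum is over tests of level $\ell$. It is at most $\|\Psi\|_{L^2}$. The conditional expectation of a test, given a $\sigma$-algebra that contains $\cO$, is a test of the same level. So the operators $\Pi$, $P_B$, $\chi_B$ and $Q$ do not increase $\|\cdot\|_{(\ell)}$.

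\begin{proposition}\label{prop:step}
Let $\gamma=q^2/2$ and fix $\ell\in\mathbb R$. If $\|Q\psi\|_{(\ell)}\to0$, then $\|Q^2\psi\|_{(\ell+\gamma)}\to0$.
\end{proposition}

\begin{proof}
Suppose not. Along a subsequence there are $a>0$ and tests of level $\ell+\gamma$ with $\e\sum_w\mu_w|\la w,Q^2\psi\ra|\ge a$. Since $Q^2\psi$ is $\cS$-measurable, we may replace $\mu_w$ by $\Pi\mu_w$ and so assume that $\mu_w$ is $\cS$-measurable. Put $\Psi_B=P_B\chi_BQ\psi$. Then $Q^2\psi=\e_B\Pi\chi_B\Psi_B$, and hence
\[
\e_B\e\sum_w\mu_w\chi_B|\la w,\Psi_B\ra|\ge a.
\]
Define a law $\tp$ of $(w,B,Z)$ by the density
\[
p_{w,B}=\alpha^{-1}\mu_w\chi_B\mathbf 1\{|\la w,\Psi_B\ra|\ge a/2\}
\]
with respect to the product of counting measure, the uniform law on blocks and $\p$. The normalizing constant satisfies $\alpha\ge a/2$.

We record two consequences. First, the marginal density of $(B,Z)$ is at most $1/\alpha$. Second, let $\eta_i$ be the expected relative entropy of the conditional law of $b_i$ given $(w,Z,B(i-1))$, with respect to the uniform law on $W\setminus B(i-1)$. The law $\tp$ has density at most $1/\alpha$ with respect to the law proportional to $\mu_w$, under which $B$ is uniform and independent of $(w,Z)$. So the chain rule gives
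\begin{equation}\label{eq:eta}
\sum_{i\le M}\eta_i\le\log(1/\alpha).
\end{equation}

\medskip\noindent\emph{Step 1: given $\cA_B$, the tensor $w$ says little about the clauses in $B$.}
Put $\Lambda=\nu_w/(\alpha P_Bp_{w,B})$. For fixed $(w,B)$ this is $\cA_B$-measurable, and $\te\Lambda\le e^{(\ell+\gamma)M}/\alpha$. For each $B$, the variables
\[
\mu'_w=\alpha(P_Bp_{w,B})\mathbf 1\{\Lambda>e^{\gamma M}\}\le e^{-\gamma M}\nu_w
\]
form a test of level $\ell$. They vanish unless $|\la w,\Psi_B\ra|\ge a/2$, because $\Psi_B$ is $\cA_B$-measurable. Therefore
\[
\eps:=\tp(\Lambda>e^{\gamma M})=\frac1\alpha\,\e_B\e\sum_w\mu'_w
\le\frac{2}{a\alpha}\,\e_B\|\Psi_B\|_{(\ell)}\le\frac4{a^2}\|Q\psi\|_{(\ell)}\to0.
\]
By Jensen's inequality,
\[
\te\log\Lambda\le\gamma M+\eps\log(\te\Lambda/\eps)\le\gamma M+o(M).
\]
Given $(w,B,\cA_B)$, the $\tp$-law of $Z$ has density $p_{w,B}/P_Bp_{w,B}\le\Lambda$ with respect to $\p(\,\cdot\mid\cA_B)$. Reveal $\xi_{b_M},\dots,\xi_{b_1}$ in this order. The chain rule yields
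\begin{equation}\label{eq:Delta}
\sum_{i\le M}\Delta_i\le\gamma M+o(M),\qquad
\Delta_i:=\te\,\mathsf D\Bigl(\tp\bigl(\xi_{b_i}\in\cdot\mid w,B,\cA_{B(i)}\bigr)\,\Big\|\,\rho_{B(i)}\Bigr).
\end{equation}

\medskip\noindent\emph{Step 2: the tensor $w$ says little about the signs in $W$.}
For $i\le M$, write $D=B(i-1)$. For $b\in W\setminus D$, put
\[
\bar J_{i,b}=\te\bigl[J_b\mid w,D,e_b,(\xi_j)_{j\in[k]\setminus(D\cup\{b\})}\bigr],
\qquad
\zeta_i=\te\,\frac1{|W\setminus D|}\sum_{b\in W\setminus D}|\bar J_{i,b}|.
\]
We can write $\sgn\bar J_{i,b}=u_{i,b}(e_b)$, where $u_{i,b}$ is a tensor bounded by one and determined by $w$, $D$ and $(\xi_j)_{j\in[k]\setminus(D\cup\{b\})}$. Thus $\zeta_i$ is the mean of $J_bu_{i,b}(e_b)$ for uniform $b\in W\setminus D$. Put $u_i=u_{i,b_i}$. Two applications of Pinsker's inequality give
\begin{align}
\zeta_i&\le\te\bigl[J_{b_i}u_i(e_{b_i})\bigr]+\sqrt{2\eta_i}
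\le\te\la u_i,\phi_{B(i)}\ra+\sqrt{2\Delta_i}+\sqrt{2\eta_i}\notag\\
&\le\te\la u_i,\phi\ra+\te\|\phi-\phi_{B(i)}\|_1+\sqrt{2\Delta_i}+\sqrt{2\eta_i}.\label{eq:zeta}
\end{align}
For fixed $(w,B)$, the tensor $u_i$ is a function of $G_k$, and so it is $\cS$-measurable. Since $\mu_w$ is also $\cS$-measurable, Lemma~\ref{lem:split}(iii) gives $\tp(\la u_i,\phi\ra>5q)\le\eps_N/\alpha$.

Now average \eqref{eq:zeta} over $i$. The first term contributes at most $5q+o(1)$. The second contributes at most $q$, since $\chi_B=1$ under $\tp$. By \eqref{eq:Delta} and \eqref{eq:eta}, the last two contribute at most $\sqrt{2\gamma}+o(1)=q+o(1)$. For large $N$ we can therefore fix an index $i$ with $\zeta_i\le8q$.

\medskip\noindent\emph{Step 3: contradiction with chaos.}
For this $i$, let $D=B(i-1)$ and $T=W\setminus D$. Let $\cR_D$ be generated by $\cO$ and the edges $(e_b)_{b\in T}$. Consider the four groups of variables
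\[
(w,D,\cR_D),\qquad J_T,\qquad Y,\qquad (b_i,\dots,b_M).
\]
Define a second law $\p^*$ for them. The first group keeps its $\tp$-law. Given it, $(J_T,Y)$ is drawn from $\p(\,\cdot\mid\cR_D)$, and $D$ is independently completed to a uniform block.

We bound the relative entropy of $\tp$ with respect to $\p^*$ by the chain rule. The signs contribute at most $8q|T|$, by \eqref{eq:signs} and Step 2. Write $\p(Y\mid\cdot)$ for the conditional probability of the observed value of $Y$. Then $Y$ contributes at most
\[
\te\log\frac1{\p(Y\mid\cR_D,J_T)}\le\log\te\,\frac1{\p(Y\mid\cR_D,J_T)}\le\log\frac{2^s}\alpha.
\]
The last group contributes at most $\log(1/\alpha)$, by \eqref{eq:eta} and convexity. The event $E=\{|\la w,\Psi_B\ra|\ge a/2\}$ is determined by the four groups, and $\tp(E)=1$. So \eqref{eq:event} gives
\begin{equation}\label{eq:Elow}
\log\frac1{\p^*(E)}\le8qLM+s+O(1).
\end{equation}

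On the other hand, $\Psi_B=\e_{B'}\Psi_{B,B'}$, where $\Psi_{B,B'}=P_B\chi_BQ_{B'}\psi$. Each $\Psi_{B,B'}$ is covariant, bounded by one and symmetric in $[k]\setminus(B\cup B')$. On $E$, at least a fraction $a/4$ of the blocks $B'$ satisfy $|\la w,\Psi_{B,B'}\ra|\ge a/4$. The marginal density of $(D,\cR_D)$ is at most $1/\alpha$, so
\[
\p^*(E)\le\frac4{a\alpha}\,\e_B\e_{B'}\e\max_w\p\bigl(|\la w,\Psi_{B,B'}\ra|\ge a/4\mid\cR_D\bigr)
\le\frac4{a\alpha}\,e^{-c(L-2)M}.
\]
The last step is Lemma~\ref{lem:chaos}, with hidden signs indexed by $W\setminus(B\cup B')$. Since $8q\le c/2$ and $L\ge8$, comparison with \eqref{eq:Elow} gives $cLM/4\le s+O(1)$. This contradicts $cLM\ge8s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:entropy}}

We first show that
\begin{equation}\label{eq:all}
\|Q\psi\|_{(\ell)}\to0\qquad\text{for every fixed }\ell.
\end{equation}
For $\ell<0$ this is trivial, since a test has total mass at most $e^{\ell M}$. For $n\ge1$, write
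\begin{equation}\label{eq:poly}
\psi=\bigl(1-(1-Q)^n\bigr)\psi+(1-Q)^n\psi.
\end{equation}
The polynomial $1-(1-x)^n$ has no constant term, and the absolute values of its coefficients sum to less than $2^n$. Also $x(1-x)^n\le1/n$ on $[0,1]$. Applying $Q$ to \eqref{eq:poly} and using the spectral theorem, we obtain
\[
\|Q\psi\|_{(\ell+\gamma)}\le2^n\|Q^2\psi\|_{(\ell+\gamma)}+1/n.
\]
Let $N\to\infty$ and then $n\to\infty$. By Proposition~\ref{prop:step}, the convergence in \eqref{eq:all} passes from $\ell$ to $\ell+\gamma$. This proves \eqref{eq:all}.

Partition $W$ into blocks $B_1,\dots,B_L$, and set
\[
y=P_{B_1}\chi_{B_1}\psi,\qquad y'=P_{B_L}\cdots P_{B_1}y.
\]
Since $Q$ commutes with permutations of $W$, the norm $\|P_B\chi_B\Pi(1-Q)^n\psi\|_{L^2}$ is the same for all blocks $B$. Its square therefore equals $\e\la\psi,Q(1-Q)^{2n}\psi\ra\le1/(2n)$. As $\Pi\psi=\psi$, applying $P_{B_1}\chi_{B_1}\Pi$ to \eqref{eq:poly} gives $\|y\|_{(\ell)}\le2^n\|Q\psi\|_{(\ell)}+(2n)^{-1/2}$. Hence
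\begin{equation}\label{eq:yinv}
\|y\|_{(\ell)}\to0\qquad\text{for every fixed }\ell.
\end{equation}

Next we show that $\e\|y'\|_1\to0$. Let $w^*$ be a $\{-1,1\}$-valued tensor with $\la w^*,y'\ra=\|y'\|_1$. By self-adjointness,
\[
\e\|y'\|_1=\e\sum_w\bigl(P_{B_1}\cdots P_{B_L}\mathbf 1\{w^*=w\}\bigr)\la w,y\ra.
\]
Let $\iota_j$ be the indicator that $\p(Y\mid(\xi_i)_{i\in[k]\setminus B_j})\ge4^{-s}$. Then $\p(\iota_j=0)\le2^{-s}$, and for $F\ge0$,
\[
\iota_jP_{B_j}F\le4^s\,\e\bigl[F\mid(\xi_i)_{i\in[k]\setminus B_j}\bigr].
\]
Since the clauses are independent, the product over $j$ of the conditional expectations on the right is $\e[\,\cdot\mid\cO]$. Thus
\[
\mu_w:=\iota_1P_{B_1}\cdots\iota_LP_{B_L}\mathbf 1\{w^*=w\}\le4^{Ls}\,\p(w^*=w\mid\cO).
\]
As $s=O(M)$, this is a test of some fixed level $\ell$. Inserting the indicators removes total mass at most $L2^{-s}$. So \eqref{eq:yinv} gives $\e\|y'\|_1\le\|y\|_{(\ell)}+L2^{-s}\to0$.

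Finally, extend $B_2,\dots,B_L$ to a maximal family of disjoint $M$-subsets of $[k]\setminus B_1$. Its size tends to infinity, since $M=o(N)$. Let $\bar P$ be the average of $P_D$ over the sets $D$ in this family. Expand $\e\la y,\bar P^{L-1}y\ra$ as an average over sequences of $L-1$ sets. Sequences with a repetition have total weight $o(1)$. Each other sequence contributes $\e\la y,y'\ra$, because $y=P_{B_1}y$ is symmetric in $[k]\setminus B_1$. Since $\bar P\ge0$ and $\|y\|_{L^2}\le1$, Jensen's inequality for the spectral measure gives
\[
\|P_{B_2}y\|_{L^2}^{2(L-1)}=\bigl(\e\la y,\bar Py\ra\bigr)^{L-1}\le\e\la y,\bar P^{L-1}y\ra\le\e\|y'\|_1+o(1)\to0.
\]

Let $D=B_1\cup B_2$. The mean of $\rho_D\log\rho_D$, over $Z$ and a uniform clause, is $\kappa(k-2M)\le2K$. So $\phi_D(e)$ is uniformly integrable over $Z$ and a uniform edge $e$. The tensor $P_{B_2}y$ is bounded by one and tends to zero in $L^2$. It follows that
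\[
\e\,\chi_{B_1}\la\psi,\phi_D\ra=\e\la P_{B_2}y,\phi_D\ra\to0,
\]
where the equality holds because $\phi_D$ is measurable with respect to both $\cA_{B_1}$ and $\cA_{B_2}$. This contradicts \eqref{eq:survive}. Hence \eqref{eq:contra} is impossible, and the theorem is proved. \qed

\end{document}
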